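\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rek}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{Ad}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lle}{\preccurlyeq}

\begin{document}

\title[A short proof of weak subconvexity and effective correlation]{A short proof of weak subconvexity, and of effective correlation and decorrelation for newforms}
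\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be holomorphic newforms of weight $k$ and level $q$, with $q$ squarefree if $f\ne g$. We give a simpler proof of Wattanawanichkul's rate of equidistribution for $y^kf\overline g$, and of the uniform weak subconvexity bound on which it rests. The main idea is to divide an $L$-function by reflected copies of itself, so that it has modulus one just beyond the edge of the critical strip. One integration by parts and Plancherel's theorem then replace the theory of mean values of multiplicative functions. Both bounds come out slightly sharper.
\end{abstract}

\maketitle

\section{Introduction}

Put $Y_0(q)=\Gamma_0(q)\backslash\HH$, $d\mu=y^{-2}dx\,dy$, and $\langle H_1,H_2\rangle_q=\int_{Y_0(q)}H_1\overline{H_2}\,d\mu$. To a newform
\[
f(z)=\sum_{n\ge1}\lambda_f(n)n^{\frac{k-1}{2}}e(nz),\qquad \lambda_f(1)=1,\quad e(z)=e^{2\pi iz},
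\]
of even weight $k\geq 2$, level $q$, and trivial nebentypus, we attach $F=\rho_fy^{k/2}f$, where $\rho_f>0$ is determined by $\langle F,F\rangle_q=1$. A second such newform $g$ gives $G$ in the same way. For a function $\psi$ on $Y_0(1)$, we study
\[
D(\psi)=\langle\psi,\overline FG\rangle_q-\mathbf 1_{f=g}\frac3\pi\langle\psi,1\rangle_1 .
\]

When $f=g$, the decay of $D(\psi)$ as $kq\to\infty$ is the holomorphic form of quantum unique ergodicity. Holowinsky and Soundararajan \cite{HS} proved it for $q=1$ by combining a sieve argument \cite{Ho} with a weak subconvexity bound \cite{S}. Nelson \cite{N} treated squarefree levels, and Nelson, Pitale, and Saha \cite{NPS} treated all levels. For $q=1$, the dependence on $\psi$ was made explicit by Lester, Matom\"aki, and Radziwi{\l}{\l} \cite{LMR}, and the case $f\ne g$ is due to Huang \cite{Hu1}.

For $M\ge1$, let $C_c^\infty(Y_0(1),M)$ consist of the $\psi\in C_c^\infty(Y_0(1))$ which satisfy
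\begin{equation}\label{eq:class}
y^{\max(a+b,\frac12)}\,|\partial_x^a\partial_y^b\psi(z)|\ll_{a,b}M^{a+b}\qquad(a,b\ge0)
\end{equation}
on the standard fundamental domain. Wattanawanichkul \cite[Theorem 1.1]{W} obtained the following estimate with $M^4$ in place of $M$, and with $M^{(23-2\sqrt3)/12}=M^{1.62\ldots}$ when $q=1$ and $f=g$.

\begin{thm}\label{thm:cor}
Let $f,g$ be as above, with $q$ squarefree if $f\ne g$. Let $q_0$ be the product of the primes dividing $q$, and let $\theta\in[0,7/64]$ be an admissible exponent towards the Ramanujan conjecture for Hecke--Maa{\ss} cusp forms. For $\varepsilon>0$, $M\ge1$, and $\psi\in C_c^\infty(Y_0(1),M)$, we have
\[
D(\psi)\ll_\varepsilon M\Big(\frac q{q_0}\Big)^{-\frac1{12}(2\sqrt3-3)(1-2\theta)+\varepsilon}(\log kq)^{-(\frac72-2\sqrt3)+\varepsilon}.
\]
\end{thm}

The hardest ingredient is a bound for central $L$-values. Write $\mathfrak F_m$ for the set of unitary cuspidal automorphic representations of $\GL_m(\mathbb A_{\mathbb Q})$ whose central character is trivial on the positive reals, and $\fC$ for the analytic conductor.

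\begin{thm}\label{thm:weak}
Let $\pi\in\mathfrak F_m$ satisfy the generalized Ramanujan conjecture (GRC) at the finite places, let $\pi'\in\mathfrak F_{m'}$, and put $C=\fC(\pi\times\pi')$. If $L(s,\pi\times\pi')$ is entire, then
\[
L(\tfrac12,\pi\times\pi')\ll_{m,m'}\log\fC(\pi'\times\widetilde\pi')\cdot\frac{C^{1/4}\log\log C}{\log C}.
\]
\end{thm}

Since $\log\fC(\pi'\times\widetilde\pi')\ll_{m'}\log\fC(\pi')$, this contains the bound $\fC(\pi')^\varepsilon C^{1/4}(\log C)^{\varepsilon-1}$ of \cite[Theorem 1.3]{W}, as well as the refinement in the remark which follows it. For fixed $\pi'$, that bound is due to Soundararajan \cite{S}. Without GRC, Soundararajan and Thorner \cite{ST} save a small power of $\log C$, and Huang \cite{Hu2} saves the powers $29/42$ and $2/3$ in two special cases.

The proofs in \cite{S,W} extrapolate cancellation in long sums of Dirichlet coefficients to shorter sums. They locate successive maxima of $|L|$ near the $1$-line, suppress these maxima by iterated differencing, and prove a Hal\'asz-type theorem for the differenced sums. We remove all large values at once. Dividing by reflected copies of $L$ before applying Cauchy's theorem, we obtain
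\[
L(\tfrac12)\ll C^{1/4}\Big|\int_\RR V(t)\,\frac{L(\sigma+it)}{\overline{L(\sigma+it)}}\,C^{it/2}\,dt\Big|,\qquad \sigma=1+\frac1{\log C},
\]
where $V$ and $V'$ decay rapidly. The quotient has modulus one, so the trivial estimate already gives the sharp convexity bound. The oscillation of $C^{it/2}$ saves the logarithm.

This division plays the role of Jensen's formula in Heath-Brown's proof of sharp convexity \cite{HB}, but it retains the phase. Our integration by parts is the Fourier counterpart of the convolution with the von Mangoldt function in proofs of Hal\'asz's theorem (see \cite{GHS,S}). We finish with Bernstein's dyadic argument for the absolute convergence of Fourier series \cite[Chapter VI]{Zy}.

\begin{rek}
Our implied constants are effective, except in Theorem \ref{thm:cor} when $f$ has complex multiplication. In that case Lemma \ref{lem:adjoint} uses Siegel's theorem. The corresponding lower bound in \cite[Theorem 7.1]{W} is proved only for non-dihedral forms.
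\end{rek}

\section{Outline of the paper}

Section \ref{sec:L} lists the properties of $L$-functions that we need, and Section \ref{sec:weak} proves Theorem \ref{thm:weak}.

Section \ref{sec:GL2} states the published results on $\GL(2)$ that we use. As in \cite{W}, the main ones are the period formulas and a sieve bound for shifted convolution sums. We assume no result of \cite{W} and no earlier weak subconvexity theorem.

Section \ref{sec:outline} reduces Theorem \ref{thm:cor} to two propositions, following the Holowinsky--Soundararajan strategy. Section \ref{sec:bounds} supplies bounds for the relevant $L$-values, and Section \ref{sec:cor} proves the propositions. This part is also shorter than in \cite{W}. The spectral expansion is handled by a single use of Cauchy--Schwarz, and the sieve argument unfolds $\psi$ itself, with no decomposition into Poincar\'e series.

\section{Properties of \texorpdfstring{$L$}{L}-functions}\label{sec:L}

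Let $\Lambda$ be the von Mangoldt function, $\Gamma_\RR(s)=\pi^{-s/2}\Gamma(s/2)$, and $I_j=[e^j,e^{j+1})$ for integers $j\ge0$. We shall twice use the identity
\begin{equation}\label{eq:kernel}
\int_\RR e^{-|t|}e^{ixt}\,dt=\frac2{1+x^2}.
\end{equation}

\subsection{Admissible \texorpdfstring{$L$}{L}-functions}
Fix an integer $d\ge1$ and $0<\kappa\le\frac12$. Implied constants may depend on both. Adapting the axioms of \cite{S}, we call $L(s)$ \emph{admissible with constant $B\ge1$} if the following hold.
\begin{enumerate}
\item[(A1)] For $\Real s>1$ we have $L(s)=\exp\big(\sum_{n\ge2}\Lambda_L(n)n^{-s}/\log n\big)$, where $|\Lambda_L(n)|\le d\,n^{1/2-\kappa}\Lambda(n)$.
\item[(A2)] There is a factor $\gamma(s)=N^{s/2}\prod_{r=1}^d\Gamma_\RR(s+\mu_r)$, with $N\ge1$ and $\Real\mu_r\ge\kappa-1$, such that $\xi=\gamma L$ is entire of order one and $\xi(s)=W\overline{\xi(1-\bar s)}$ for some $|W|=1$.
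\item[(A3)] For all $j\ge0$ we have $\sum_{n\in I_j}|\Lambda_L(n)|/n\le B$.
\end{enumerate}
The analytic conductor is $C=N\prod_r(3+|\mu_r|)\ge3$. By (A3), the series in (A1) converges absolutely for $\Real s>1$. By (A1),
\begin{equation}\label{eq:trivial}
L(s),\quad 1/L(s),\quad L'(s)/L(s)\ \ll1\qquad(\Real s\ge\tfrac32).
\end{equation}
For $1\le\sigma\le2$, Stirling's formula gives
\begin{equation}\label{eq:gamma}
\frac{\gamma(\sigma)}{\gamma(1/2)}\ll C^{\frac\sigma2-\frac14},\qquad
\frac{\gamma'}\gamma(\sigma+it)=\frac12\log C+O(\log(2+|t|)).
\end{equation}
For bounded $\mu_r$ one uses here that $\Real(\sigma+\mu_r)\ge\kappa$ and that $1/\Gamma$ is entire. The Hadamard factorization \cite[Theorem 5.6]{IK} gives
\begin{equation}\label{eq:hadamard}
\Real\frac{\xi'}\xi(s)=\sum_{\xi(\rho)=0}\Real\frac1{s-\rho},
\end{equation}
and each term on the right is positive when $\Real s>1$.

\subsection{Rankin--Selberg \texorpdfstring{$L$}{L}-functions}\label{subsec:RS}
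The following standard facts are collected in \cite[Section 2]{ST} and in Brumley's appendix to that paper. Let $\pi\in\mathfrak F_m$ and $\pi'\in\mathfrak F_{m'}$, and take $d=mm'$ and $\kappa=1/(m'^2+1)$. If $L(s,\pi\times\pi')$ is entire, then it satisfies (A2). If $\pi$ satisfies GRC at the finite places, then $L(s,\pi\times\pi')$ satisfies (A1), and
\begin{equation}\label{eq:brumley}
|\Lambda_{\pi\times\pi'}(n)|^2\le\Lambda_{\pi\times\widetilde\pi}(n)\Lambda_{\pi'\times\widetilde\pi'}(n)\le m^2\Lambda(n)\Lambda_{\pi'\times\widetilde\pi'}(n).
\end{equation}
The coefficients $\Lambda_{\pi'\times\widetilde\pi'}(n)$ are nonnegative, and their Dirichlet series converges for $\Real s>1$. The function $L(s,\pi'\times\widetilde\pi')$ satisfies (A2) and \eqref{eq:hadamard}, with $d=m'^2$, once a factor $s(1-s)$ is included in $\xi$.

\subsection{A bound for sums over prime powers}
The next lemma, which is comparable to \cite[Lemma 3.5]{W}, will give (A3).

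\begin{lem}\label{lem:cheb}
If $\pi'\in\mathfrak F_{m'}$ and $j\ge0$, then
\[
\sum_{n\in I_j}\frac{(\Lambda(n)\Lambda_{\pi'\times\widetilde\pi'}(n))^{1/2}}n\ll_{m'}\big(\log\fC(\pi'\times\widetilde\pi')\big)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $C'=\fC(\pi'\times\widetilde\pi')$ and $0<\delta<1$. Positivity in \eqref{eq:hadamard} at $s=1+\delta+it$, together with \eqref{eq:gamma}, shows that
\[
\sum_n\frac{\Lambda_{\pi'\times\widetilde\pi'}(n)}{n^{1+\delta}}\cos(t\log n)\le\frac\delta{\delta^2+t^2}+O\big(\log C'+\log(2+|t|)\big).
\]
Integrate against the nonnegative function $(1+\cos jt)e^{-|t|}$. The right side becomes $O(\log C')$. By \eqref{eq:kernel}, the integral of $\cos(t\log n)$ against this function is positive for all $n$ and at least $\frac12$ for $n\in I_j$. Letting $\delta\to0$, we get $\sum_{n\in I_j}\Lambda_{\pi'\times\widetilde\pi'}(n)/n\ll\log C'$. Now apply Cauchy--Schwarz and Chebyshev's bound $\sum_{n\in I_j}\Lambda(n)/n\ll1$.
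\end{proof}

\section{Weak subconvexity bound}\label{sec:weak}

\subsection{Main result}

\begin{thm}\label{thm:general}
If $L$ is admissible with constant $B$ and has analytic conductor $C$, then
\[
L(\tfrac12)\ll_{d,\kappa}B^2\,\frac{C^{1/4}\log\log C}{\log C}.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:weak}, assuming Theorem \ref{thm:general}]
By Section \ref{subsec:RS} and Lemma \ref{lem:cheb}, the function $L(s,\pi\times\pi')$ is admissible with $B^2\ll_{m,m'}\log\fC(\pi'\times\widetilde\pi')$.
\end{proof}

For the rest of this section, write $\widehat v(x)=\int_\RR v(t)e^{ixt}\,dt$ and
\[
\eta=\frac1{\log C},\qquad\sigma=1+\eta,\qquad T=\frac12\log C,\qquad u(t)=\frac{L(\sigma+it)}{\overline{L(\sigma+it)}}=e^{2i\Imag\log L(\sigma+it)}.
\]

\subsection{An integral for the central value}

\begin{lem}\label{lem:integral}
There is a smooth function $V$ with $|V(t)|+|V'(t)|\ll e^{-|t|}$ such that
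\[
L(\tfrac12)\ll C^{1/4}\,|\widehat{Vu}(T)|.
\]
\end{lem}

\begin{proof}
We may assume that $\gamma(\frac12)$ is finite, since otherwise $L(\frac12)=0$. On the strip $1-\sigma\le\Real s\le\sigma$, define
\[
H(s)=\frac{\xi(s)\,e^{(s-1/2)^2}}{\overline{L(2\sigma-\bar s)}\,L(2\sigma-1+s)}.
\]
Both arguments of $L$ in the denominator have real part at least $\sigma>1$, so the reciprocal of the denominator is holomorphic and bounded. The function $\xi$ is bounded on the edges of the strip, hence inside it by the Phragm\'en--Lindel\"of principle. Thus $H$ is holomorphic and decays rapidly.

The denominator is unchanged if we replace $s$ by $1-\bar s$ and conjugate. Hence $H(s)=W\overline{H(1-\bar s)}$, and Cauchy's formula on the strip reads
\[
\frac{\gamma(\frac12)L(\frac12)}{|L(2\sigma-\frac12)|^2}=H(\tfrac12)=I+W\overline I,\qquad
I=\frac1{2\pi}\int_\RR\frac{H(\sigma+it)}{\sigma-\frac12+it}\,dt.
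\]
We have $2\pi I=\gamma(\sigma)\widehat{Vu}(T)$, where
\[
V(t)=\frac{\gamma(\sigma+it)e^{-iTt}}{\gamma(\sigma)}\cdot\frac{e^{(\sigma-1/2+it)^2}}{(\sigma-\frac12+it)\,L(3\sigma-1+it)}.
\]
The first factor equals $1$ at $t=0$, and by \eqref{eq:gamma} its logarithmic derivative is $O(\log(2+|t|))$. So this factor and its derivative are at most $\exp(O((1+|t|)\log(2+|t|)))$ in size. By \eqref{eq:trivial}, the second factor and its derivative are $O(e^{-t^2})$. This proves the bounds for $V$ and $V'$. Finally, $L(2\sigma-\frac12)\ll1$ by \eqref{eq:trivial}, and $\gamma(\sigma)/\gamma(\frac12)\ll C^{1/4}$ by \eqref{eq:gamma}.
\end{proof}

\subsection{The Fourier transform of the phase}

\begin{lem}\label{lem:wiener}
If $V$ is any smooth function with $|V(t)|+|V'(t)|\ll e^{-|t|/2}$, then
\[
\int_\RR|\widehat{Vu}(x)|\,dx\ll B\log\log C.
\]
\end{lem}

\begin{proof}
Put $v=Vu$ and let $0<\delta\le1$. Since $|e^{ia}-e^{ib}|\le|a-b|$ for real $a$ and $b$, we have
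\[
|v(t+\delta)-v(t)|\ll e^{-|t|/2}\Big(\delta+\Big|\sum_{n\ge2}c_nn^{-it}\Big|\Big),\qquad c_n=\frac{\Lambda_L(n)(n^{-i\delta}-1)}{n^\sigma\log n}.
\]
By (A3), the sums $b_j=\sum_{n\in I_j}|c_n|$ satisfy $b_j\ll Be^{-\eta j}\min(\delta,\frac1{j+1})$. Expanding the square and using \eqref{eq:kernel}, we find that
\[
\int_\RR|v(t+\delta)-v(t)|^2dt\ll\delta^2+\sum_{j,j'}\frac{b_jb_{j'}}{1+(j-j')^2}\ll\delta^2+\sum_jb_j^2\ll B^2\min\Big(\delta,\frac{\delta^2}\eta\Big).
\]
Take $\delta=1/X$ with $X\ge1$. Then $|e^{-i\delta x}-1|\gg1$ for $X\le|x|\le2X$, so Cauchy--Schwarz and Plancherel's theorem give
\[
\int_{X\le|x|\le2X}|\widehat v(x)|\,dx\ll\Big(X\int_\RR|v(t+\delta)-v(t)|^2dt\Big)^{1/2}\ll B\min\big(1,(\eta X)^{-1/2}\big).
\]
The sum of these bounds over $X=1,2,4,\ldots$ is $O(B\log\log C)$, and the range $|x|\le1$ contributes $O(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
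Let $V$ be as in Lemma \ref{lem:integral}, and put $v=Vu$. We have
\[
u'(t)=-iu(t)\sum_{n\ge2}\frac{\Lambda_L(n)n^{-it}+\overline{\Lambda_L(n)}n^{it}}{n^\sigma}.
\]
One integration by parts therefore gives
\[
T|\widehat v(T)|=|\widehat{V'u}(T)+\widehat{Vu'}(T)|\ll1+\sum_\pm\sum_{n\ge2}\frac{|\Lambda_L(n)|}n\,|\widehat v(T\pm\log n)|.
\]
Split the sum over $n$ into the ranges $I_j$. On an interval of length one, the supremum of $|\widehat v|$ is at most the integral of $|\widehat v|+|(\widehat v)'|$. Hence (A3) yields
\[
T|\widehat v(T)|\ll1+B\int_\RR\big(|\widehat v(x)|+|(\widehat v)'(x)|\big)\,dx\ll B^2\log\log C,
\]
where we applied Lemma \ref{lem:wiener} to $V(t)$ and to $itV(t)$. Lemma \ref{lem:integral} completes the proof. \qed

\section{Background on \texorpdfstring{$\GL(2)$}{GL(2)} automorphic forms}\label{sec:GL2}

From now on, the hypotheses of Theorem \ref{thm:cor} are in force.

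\subsection{Holomorphic newforms}
Let $Q$ be the arithmetic conductor of $f\times g$, and put $R=q/\sqrt Q$. If $q$ is squarefree, then $R=1$. In general $R$ is an integer and $Q\le qq_0$ by \cite[Proposition 2.5]{NPS}, so
\begin{equation}\label{eq:R}
R\ge(q/q_0)^{1/2}.
\end{equation}
We write $X\lle X'$ if $X\ll_\varepsilon(R\log kq)^\varepsilon X'$ for every $\varepsilon>0$. For example, $\prod_{p\mid q}e^{O(1/p)}\lle1$.

Deligne's bound gives $|\lambda_f(p)|\le2$, $|\Lambda_{\ad f}|\le3\Lambda$, and $|\Lambda_{f\times g}|\le4\Lambda$. The Rankin--Selberg formula for the Petersson norm gives
\begin{equation}\label{eq:rho}
\rho_f^2\lle\frac{(4\pi)^k}{\Gamma(k)\,q\,L(1,\ad f)}.
\end{equation}
Push $F\overline G$ forward to $Y_0(1)$ by setting
\[
\Phi(z)=\Phi_{f,g}(z)=\sum_{\gamma\in\Gamma_0(q)\backslash\SL_2(\ZZ)}(F\overline G)(\gamma z),\qquad\nu(\psi)=\nu_{f,g}(\psi)=\int_{Y_0(1)}\psi\,\Phi\,d\mu.
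\]
Then $\Phi$ decays rapidly in the cusp, $\nu(1)=\mathbf 1_{f=g}$, and
\begin{equation}\label{eq:Phi}
|\Phi|\le\tfrac12(\Phi_{f,f}+\Phi_{g,g}),\qquad\int_{Y_0(1)}|\Phi|\,d\mu\le1.
\end{equation}
With $\psi^\circ=\psi-\frac3\pi\langle\psi,1\rangle_1$, we have $D(\psi)=\nu(\psi^\circ)$. In particular, $D(\psi)\ll1$.

\subsection{Cusps and shifted convolution sums}
We follow \cite[Section 3.4]{NPS}. A cusp $\fa=\tau_\fa\infty$ of $\Gamma_0(q)$, with $\tau_\fa\in\SL_2(\ZZ)$, has a denominator $c\mid q$ and width $w_\fa=q/(c^2,q)$. The set $\mathcal C[c]$ of cusps of denominator $c$ has $\varphi((c,q/c))\le\sqrt q$ elements, and $\sum_\fa w_\fa=[\SL_2(\ZZ):\Gamma_0(q)]\lle q$. With $\sigma_\fa=\tau_\fa\operatorname{diag}(w_\fa,1)$, write
\[
(f|_k\sigma_\fa)(z)=\sum_{n\ge1}\lambda_{f,\fa}(n)n^{\frac{k-1}2}e(nz),\qquad \Pi(x)=\exp\Big(\sum_{p\le x}\frac{|\lambda_f(p)|+|\lambda_g(p)|}p\Big).
\]

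\begin{prop}[Nelson--Pitale--Saha; Henriot]\label{prop:sieve}
Fix $0<\varepsilon<1$. Uniformly for $c\mid q$, integers $\ell\ne0$, and $x\ge2$, we have
\[
\frac1{\#\mathcal C[c]}\sum_{\fa\in\mathcal C[c]}\ \sum_{\substack{n,n'\le x\\ n-n'=\ell}}|\lambda_{f,\fa}(n)\lambda_{g,\fa}(n')|\lle\frac{x\,\Pi(x)}{(\log x)^{2-\varepsilon}}.
\]
\end{prop}

\begin{proof}
For $f=g$, apply Cauchy--Schwarz in $\fa$. The resulting sum involves the root mean squares of the $\lambda_{f,\fa}(n)$ over $\mathcal C[c]$. By \cite[Proposition 3.17]{NPS}, it is bounded by the right side times a factor $O((q/q_0)^\varepsilon(\log\log e^eq)^{O(1)})$, which is acceptable by \eqref{eq:R}.

For $f\ne g$, the level is squarefree, so $|\lambda_{f,\fa}|=|\lambda_f|$ and $|\lambda_{g,\fa}|=|\lambda_g|$ by Atkin--Lehner theory. By symmetry we may assume $1\le\ell\le x$. For the polynomials $n+\ell$ and $n$, \cite[Corollary 2]{He} states that
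\[
\sum_{X<n\le2X}|\lambda_f(n+\ell)\lambda_g(n)|\ll\prod_{p\mid\ell}\Big(1+\frac1p\Big)^{O(1)}\frac{X\,\Pi(X)}{(\log X)^2}\qquad(X\ge c_0\sqrt\ell),
\]
where $c_0$ is absolute. The product is $O((\log x)^\varepsilon)$. Sum dyadically over $c_0\sqrt x\le X\le x$, and use the divisor bound for $n\le c_0\sqrt x$.
\end{proof}

\subsection{Spectral decomposition}
Let $\{\phi\}$ be an orthonormal basis of Hecke--Maa{\ss} cusp forms on $Y_0(1)$, with spectral parameters $t_\phi>0$. Weyl's law gives $\#\{\phi:t_\phi\le X\}\ll X^2$. The Eisenstein series $E(z,s)$ has residue $3/\pi$ at $s=1$ and no other pole in $\Real s\ge\frac12$. The constant term of $E_t=E(\cdot,\frac12+it)$ has modulus at most $2\sqrt y$, and a weak form of \cite[Theorem 1]{HX} is
\begin{equation}\label{eq:Esup}
E_t(z)\ll(1+|t|)\sqrt y\qquad(y\ge\tfrac12).
\end{equation}
The expansion
\begin{equation}\label{eq:spectral}
\psi^\circ=\sum_\phi\langle\psi,\phi\rangle_1\phi+\frac1{4\pi}\int_\RR\langle\psi,E_t\rangle_1E_t\,dt
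\end{equation}
converges in $L^2$ and uniformly on compact sets \cite[Theorem 7.3]{Iw}. By \eqref{eq:class}, we have $\psi\ll1$ and $\Delta^2\psi\ll M^4$, where $\Delta$ is the hyperbolic Laplacian. Parseval's identity therefore gives
\begin{equation}\label{eq:sobolev}
\sum_\phi\Big(1+\frac{t_\phi}M\Big)^8|\langle\psi,\phi\rangle_1|^2+\int_\RR\Big(1+\frac{|t|}M\Big)^8|\langle\psi,E_t\rangle_1|^2dt\ll1.
\end{equation}

\subsection{Period formulas}

\begin{prop}[Watson; Ichino; Nelson; Nelson--Pitale--Saha]\label{prop:periods}
We have
\begin{align*}
|\nu(\phi)|^2&\lle\frac{R^{2\theta}}{kq}\cdot\frac{|L(\frac12,f\times g\times\phi)|}{L(1,\ad\phi)L(1,\ad f)L(1,\ad g)},\\
|\nu(E_t)|^2&\lle\frac1{kq}\cdot\frac{|L(\frac12+it,f\times g)|^2}{|\zeta(1+2it)|^2L(1,\ad f)L(1,\ad g)}.
\end{align*}
\end{prop}

For squarefree $q$, these are the Watson--Ichino formula as computed in \cite[Theorem 4.1 and Remark 4.2]{N} and the classical Rankin--Selberg formula. For $f=g$ and any $q$, see \cite[Theorem 3.1 and Remark 3.2]{NPS} and the local bounds in \cite[Section 2]{NPS}. Each formula expresses the left side as the displayed quotient of $L$-values times local factors. The finite places contribute $q^{-1}$ when $q$ is squarefree. In general they contribute $\lle q^{-1}R^{2\theta}$ in the first formula and $\lle q^{-1}$ in the second. The infinite place contributes $\ll|\Gamma(k-\frac12+it)|^2/\Gamma(k)^2\ll k^{-1}$, with $t=t_\phi$ in the first formula.

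\section{Outline of the proof for Theorem \ref{thm:cor}}\label{sec:outline}

\subsection{Key propositions}
Define
\[
\cS=\exp\Big(-\sum_{p\le kq}\frac{\lambda_f(p)^2+\lambda_g(p)^2-1}{2p}\Big),\quad
\cH=\exp\Big(-\sum_{p\le kq}\frac{(|\lambda_f(p)|-1)^2+(|\lambda_g(p)|-1)^2}{4p}\Big).
\]
The approaches of Soundararajan and of Holowinsky give, respectively, the following bounds.

\begin{prop}\label{prop:S}
We have $D(\psi)\lle M^{9/4}R^{\theta-1/2}\cS$.
\end{prop}

\begin{prop}\label{prop:H}
We have $D(\psi)\lle M^{3/4}\cH$.
\end{prop}

\subsection{Proof of Theorem \ref{thm:cor}}
We take the same geometric mean as \cite[Section 6.2]{W}, where the technique is credited to Iwaniec. Let $\alpha=2/\sqrt3-1$. Minimizing over $\lambda\in\RR$ shows that
\[
\alpha\Big(\lambda^2-\frac12\Big)+\frac{1-\alpha}2(\lambda-1)^2\ge\frac{\alpha(1-\alpha)}{1+\alpha}-\frac\alpha2=\frac72-2\sqrt3.
\]
Average this over $\lambda=|\lambda_f(p)|$ and $\lambda=|\lambda_g(p)|$. Mertens' theorem then gives $\cS^\alpha\cH^{1-\alpha}\ll(\log kq)^{-(7/2-2\sqrt3)}$. Combining Propositions \ref{prop:S} and \ref{prop:H} with weights $\alpha$ and $1-\alpha$, we obtain
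\[
D(\psi)\lle M^{\sqrt3-\frac34}R^{-\alpha(\frac12-\theta)}(\log kq)^{-(\frac72-2\sqrt3)}.
\]
Since $\sqrt3-\frac34<1$ and $\alpha/4=(2\sqrt3-3)/12$, the theorem follows from \eqref{eq:R}. \qed

\section{Bounds for \texorpdfstring{$L$}{L}-functions}\label{sec:bounds}

Put $P_f=\exp\big(\sum_{p\le kq}(1-\lambda_f(p)^2)/p\big)$. By Mertens' theorem,
\begin{equation}\label{eq:P}
P_f\ll\log kq,\qquad\cS^2\asymp\frac{P_fP_g}{\log kq},\qquad\cH^2\asymp\frac{(P_fP_g)^{1/2}\,\Pi(kq)}{(\log kq)^2}.
\end{equation}
Our first lemma comes from the standard comparison of $L(1,\ad f)$ with a value slightly to the right of $1$. For Maa{\ss} forms, the same argument appears in \cite[Lemma 2.2]{Hu2} and \cite[Lemma 3.1]{Z}.

\begin{lem}\label{lem:adjoint}
We have $L(1,\ad f)^{-1}\lle P_f$.
\end{lem}

\begin{proof}
Let $\cL=\log(2kq)$ and $\sigma_1=1+1/\cL$. The function $L(s)=L(s,\ad f)$ satisfies (A2) with $N=Q$ and parameters $1,k-1,k$. If $f$ has no complex multiplication, then every nontrivial zero satisfies
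\begin{equation}\label{eq:zfr}
|1-\rho|\gg1/\cL,
\end{equation}
by \cite[Theorem 5.44]{IK} and \cite[Appendix]{HL}.

Suppose that $f$ has complex multiplication by the field $K$, with discriminant $d_K$ and quadratic character $\chi$. Then $L(s)$ is the product of $L(s,\chi)$ and the $L$-function of a non-real Hecke character of $K$. Hence \eqref{eq:zfr} holds apart from at most one simple real zero $\beta$ of $L(s,\chi)$ \cite[Theorems 5.26 and 5.35]{IK}. We have $p^2\mid q$ for each $p\mid d_K$, since otherwise twisting by $\chi$ would raise the conductor of $f$ at $p$. Thus $|d_K|\le4q/q_0\le4R^2$, and Siegel's theorem gives $(1-\beta)^{-1}\lle1$.

For $1\le\sigma\le\sigma_1$, equations \eqref{eq:gamma} and \eqref{eq:hadamard} give
\[
\frac{L'}L(\sigma)=\sum_\rho\frac{\sigma-\Real\rho}{|\sigma-\rho|^2}+O(\cL).
\]
At $\sigma=\sigma_1$ the left side is $O(\cL)$ by Deligne's bound, and so the sum is $O(\cL)$ there. A zero satisfying \eqref{eq:zfr} has $|\sigma_1-\rho|\ll|\sigma-\rho|$, so its term at $\sigma$ is at most a constant times its term at $\sigma_1$. It follows that $L'/L(\sigma)=O(\cL)$, with an extra term $1/(\sigma-\beta)$ if $\beta$ exists. Integrating over $[1,\sigma_1]$, we get $L(\sigma_1)\lle L(1)$.

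Finally, $\lambda_{\ad f}(p)=\lambda_f(p)^2-1$ for $p\nmid q$. The Euler product therefore gives $\log L(\sigma_1)=-\log P_f+O(1+\sum_{p\mid q}1/p)$.
\end{proof}

\begin{lem}\label{lem:Lvalues}
For every $\phi$ and every $t\in\RR$, we have
\[
\frac{L(\frac12,f\times g\times\phi)}{L(1,\ad\phi)}\lle\frac{k\sqrt Q\,(1+t_\phi)^{5/2}}{\log kq},\qquad
\Big|\frac{L(\frac12+it,f\times g)}{\zeta(1+2it)}\Big|^2\lle\frac{k\sqrt Q\,(1+|t|)^{5/2}}{(\log kq)^2}.
\]
\end{lem}

\begin{proof}
The following functions of $s$ satisfy (A1) and (A2) with $d\le8$ and $\kappa=\frac14$. For the first, this follows from Ramakrishnan's lift of $f\times g$ to $\GL(4)$ \cite{Ra} and Rankin--Selberg theory.
\[
\begin{array}{l|l|l}
&\text{parameters }\mu_r&C\ll\\ \hline
L(s,f\times g\times\phi)&\{0,1,k-1,k\}\pm it_\phi&Q^2k^4(1+t_\phi)^8\\
L(s+it,f\times g),\ f\ne g&\{0,1,k-1,k\}+it&Qk^2(1+|t|)^4\\
L(s+it,\ad f)&\{1,k-1,k\}+it&Qk^2(1+|t|)^3
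\end{array}
\]
The last two satisfy (A3) with $B\ll1$. Since $\phi$ has level one, we have $|\Lambda_{f\times g\times\phi}|^2\le16\Lambda\,\Lambda_{\phi\times\phi}$. By Lemma \ref{lem:cheb}, the first satisfies (A3) with $B^2\ll\log(2+t_\phi)$. In each case $C\ge k\sqrt Q=kq/R$, so $\log\log C/\log C\lle1/\log kq$.

Now apply Theorem \ref{thm:general}. When $f=g$, use also $L(s,f\times f)=\zeta(s)L(s,\ad f)$ and $\zeta(\frac12+it)\ll(1+|t|)^{1/4}$. For the denominators, use $\zeta(1+2it)^{-1}\ll\log(2+|t|)$ and the bound $L(1,\ad\phi)^{-1}\ll\log(2+t_\phi)$ from \cite[Appendix]{HL}.
\end{proof}

\section{Effective correlation and decorrelation}\label{sec:cor}

\subsection{Soundararajan's approach}
Inserting Lemmas \ref{lem:adjoint} and \ref{lem:Lvalues} into Proposition \ref{prop:periods}, we obtain
\begin{equation}\label{eq:periods}
|\nu(\phi)|^2\lle(1+t_\phi)^{5/2}\frac{R^{2\theta-1}P_fP_g}{\log kq},\qquad
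|\nu(E_t)|^2\lle(1+|t|)^{5/2}\frac{R^{-1}P_fP_g}{(\log kq)^2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:S}]
Since $\Phi\in L^2(Y_0(1))$, we may apply $\nu$ to \eqref{eq:spectral} term by term. By Cauchy--Schwarz and \eqref{eq:sobolev},
\[
|D(\psi)|^2\ll\sum_\phi\frac{|\nu(\phi)|^2}{(1+t_\phi/M)^8}+\int_\RR\frac{|\nu(E_t)|^2}{(1+|t|/M)^8}\,dt.
\]
By \eqref{eq:periods}, \eqref{eq:P}, and Weyl's law, the right side is $\lle M^{9/2}R^{2\theta-1}\cS^2$.
\end{proof}

\subsection{Holowinsky's approach}
We use Holowinsky's idea \cite{Ho} of inserting an incomplete Eisenstein series and unfolding it. As in the work of Zenz \cite[Section 4.2]{Z} on Maa{\ss} forms (see also \cite{Hu2}), we apply it directly to $\psi^\circ$. Let $1\le Y\ll\log kq$ and $J=[1/Y,2/Y]$, and write
\[
\psi^\circ(z)=\sum_{l\in\ZZ}a_l(y)e(lx),\qquad\Phi(z)=\sum_{l\in\ZZ}\Phi_l(y)e(lx).
\]

\begin{lem}\label{lem:psi}
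We have $\sup_J|a_0|\ll(M/Y)^{1/2}$ and $\sum_l\sup_J|a_l|\ll MY^{1/2}$.
\end{lem}

\begin{proof}
Taking constant terms in \eqref{eq:spectral}, and then using Cauchy--Schwarz and \eqref{eq:sobolev}, we get
\[
a_0(y)\ll\sqrt y\int_\RR|\langle\psi,E_t\rangle_1|\,dt\ll(My)^{1/2}.
\]

The hyperbolic norms of the gradient and Hessian of $\psi$ are $\SL_2(\ZZ)$-invariant. So \eqref{eq:class} implies that $\partial_x^a\partial_y^b\psi^\circ\ll(M/y)^{a+b}$ on all of $\HH$ when $a+b\le2$. Put $Z=MY$. Parseval's identity in $x$ then gives
\[
\sum_l(1+l^2/Z^2)\big(|a_l(y)|^2+Z^{-2}|a_l'(y)|^2\big)\ll1\qquad(y\in J).
\]
Every point of $J$ lies in a subinterval of length $1/Z$, whence $\sup_J|a_l|^2\ll Z\int_J(|a_l|^2+Z^{-2}|a_l'|^2)\,dy$. Therefore $\sum_l(1+l^2/Z^2)\sup_J|a_l|^2\ll Z/Y=M$. Since $\sum_l(1+l^2/Z^2)^{-1}\ll Z$, Cauchy--Schwarz gives the second claim.
\end{proof}

\begin{lem}\label{lem:Phi}
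Uniformly for $l\ne0$, we have $\int_J|\Phi_l(y)|\,y^{-2}dy\lle Y\cH^2$.
\end{lem}

\begin{proof}
For $x\ge2$, put
\[
S(x)=\sum_\fa\sum_{\substack{n,n'\le w_\fa x\\ n-n'=lw_\fa}}|\lambda_{f,\fa}(n)\lambda_{g,\fa}(n')|.
\]
By Proposition \ref{prop:sieve},
\[
S(x)\lle x\,\Pi(qx)\sum_\fa\frac{w_\fa}{(\log w_\fa x)^{2-\varepsilon}}\lle\frac{qx\,\Pi(qx)}{(\log qx)^{2-\varepsilon}}.
\]
To see the last step, note that $\log w_\fa x\gg\log qx$ when $w_\fa\ge q^{1/4}$. The other cusps have total width $O(q^{4/5})$, and for them $\log w_\fa x\gg\log qx/\log2q$. Mertens' theorem gives $\Pi(kqr)\ll\Pi(kq)(\log er)^4$ for $r\ge1$. Taking $r=Y(1+v/k)$ and $x=kr$, we deduce that
\begin{equation}\label{eq:Sbound}
S(Y(k+v))\lle kqY(1+v/k)^2\frac{\Pi(kq)}{(\log kq)^2}\qquad(v\ge0).
\end{equation}

The matrices $\tau_\fa\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, with $b$ modulo $w_\fa$, represent $\Gamma_0(q)\backslash\SL_2(\ZZ)$. Hence $\Phi(z)=\sum_\fa\sum_b(F\overline G)(\sigma_\fa\frac{z+b}{w_\fa})$, and summing over $b$ gives
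\[
\Phi_l(y)=\rho_f\rho_g\sum_\fa w_\fa\Big(\frac y{w_\fa}\Big)^k\sum_{n-n'=lw_\fa}\lambda_{f,\fa}(n)\overline{\lambda_{g,\fa}(n')}\,(nn')^{\frac{k-1}2}e^{-2\pi(n+n')y/w_\fa}.
\]
Take absolute values, use $\sqrt{nn'}\le(n+n')/2$, and integrate each term with the substitution $v=2\pi(n+n')y/w_\fa$. The condition $y\ge1/Y$ forces $n,n'\le w_\fa Yv\le w_\fa Y(k+v)$. Thus
\[
\int_J|\Phi_l(y)|\frac{dy}{y^2}\le\frac{\rho_f\rho_g}{(4\pi)^{k-1}}\int_0^\infty S(Y(k+v))\,v^{k-2}e^{-v}\,dv.
\]
We have $\int_0^\infty(1+v/k)^2v^{k-2}e^{-v}dv\ll\Gamma(k-1)$. By \eqref{eq:Sbound}, \eqref{eq:rho}, and Lemma \ref{lem:adjoint}, the right side is therefore $\lle Y(P_fP_g)^{1/2}\,\Pi(kq)/(\log kq)^2$. Now use \eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:H}]
Take $Y=M^{-1/2}\cH^{-2}$. Deligne's bound shows that $Y\ll\log kq$. If $Y<1$, then $M^{3/4}\cH\ge1$ and the trivial bound $D(\psi)\ll1$ suffices. So assume that $Y\ge1$.

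Fix a smooth $h\ge0$ supported in $[1,2]$. Put $\widetilde h(s)=\int_0^\infty h(y)y^{-s-1}dy$, and normalize $h$ so that $\widetilde h(1)=\pi/3$. Mellin inversion and a contour shift give
\begin{equation}\label{eq:EY}
E^Y(z):=\sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\ZZ)}h(Y\Imag\gamma z)=Y+\frac1{2\pi}\int_\RR\widetilde h(\tfrac12+it)Y^{\frac12+it}E_t(z)\,dt,
\end{equation}
where $\Gamma_\infty$ is the stabilizer of $\infty$.

By \eqref{eq:periods} and \eqref{eq:P}, we have $\nu(E_t)\lle(1+|t|)^2$. The same holds for $\nu_{f,f}$ and $\nu_{g,g}$, since the three pairs have the same value of $R$. By \eqref{eq:class}, \eqref{eq:Esup}, and \eqref{eq:Phi}, we have $\nu(\psi E_t)\ll1+|t|$, and hence $\nu(\psi^\circ E_t)\lle(1+|t|)^2$. As $\widetilde h$ decays rapidly, \eqref{eq:EY} now gives
\begin{equation}\label{eq:insert}
\nu(\psi^\circ E^Y)-YD(\psi)\lle Y^{1/2},\qquad
\int_{Y_0(1)}E^Y|\Phi|\,d\mu\le\frac{\nu_{f,f}(E^Y)+\nu_{g,g}(E^Y)}2\lle Y.
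\end{equation}

On the other hand, unfolding $E^Y$ gives
\[
\nu(\psi^\circ E^Y)=\sum_{l\in\ZZ}\int_Jh(Yy)\,a_l(y)\,\Phi_{-l}(y)\frac{dy}{y^2}.
\]
The term $l=0$ has modulus at most $\sup_J|a_0|\cdot\int_{Y_0(1)}E^Y|\Phi|\,d\mu$, which is $\lle(MY)^{1/2}$ by Lemma \ref{lem:psi} and \eqref{eq:insert}. By Lemmas \ref{lem:psi} and \ref{lem:Phi}, the other terms contribute $\lle MY^{3/2}\cH^2$. Comparing with \eqref{eq:insert}, we conclude that
\[
D(\psi)\lle M^{1/2}Y^{-1/2}+MY^{1/2}\cH^2=2M^{3/4}\cH.\qedhere
\]
\end{proof}

\end{document}
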